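\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }
\title[The exact lower tail of the spectral radius]{The exact lower tail of the spectral radius of iid random matrices with rotation-invariant entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_n=n^{-1/2}(\xi_{ij})_{i,j=1}^n$ have iid complex entries of variance one, whose law $\mu$ has a bounded density $e^{-\phi}$ with $\phi$ radial and subharmonic. This class contains every rotation-invariant log-concave law, including the uniform law on a disk, as well as laws with polynomial tails. For every $0<r<1$ we prove that the spectral radius satisfies
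\[
 \lim_{n\to\infty}n^{-2}\log\Prob\{\rho(X_n)\le r\}=-I_\mu(r),
\]
and we compute $I_\mu$ explicitly from the Laplace transform of $|\xi_{11}|^2$. The rate is not universal. The result is nonperturbative: $r$ need not be close to one, and $\mu$ need not be close to Gaussian. It follows from a speed-$n^2$ Laplace principle for radial subharmonic eigenvalue statistics. The proof uses plurisubharmonicity in place of convexity to compare tilted iid matrices with Gaussian ones, and a block Schur argument to control nonnormal instability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
Let $X_n=n^{-1/2}(\xi_{ij})_{i,j=1}^n$ have iid centered entries of variance one, with law $\mu$. Its spectral radius $\rho(X_n)$ tends to one in probability \cite{BCG}. For $r<1$, the event $\rho(X_n)<r$ says that the typically unstable linear system $X_n/r$ is stable. For complex Gaussian entries its probability is $\exp\{-n^2J(r)+o(n^2)\}$ \cite{CMV}, where
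\begin{equation}\label{eq:J}
 J(r)=r^2-\tfrac14r^4-\log r-\tfrac34\quad(r\le1),\qquad J(r)=0\quad(r\ge1).
\end{equation}
That calculation depends on the explicit joint density of the eigenvalues.

Han \cite{Han} recently treated non-Gaussian entries. He found the exact speed-$n$ upper tail for sharp-subgaussian complex laws, and proved $\Prob\{\rho(X_n)\le r\}\le e^{-c_{\mu,r}n^2}$ for subgaussian laws with a bounded density. The exact lower-tail rate was left open, as was a speed-$n^2$ large deviation principle (LDP) for the eigenvalue distribution.

We determine the lower-tail rate, for all $r$, for a class of complex laws containing the uniform disk law of \cite{Han}. The matrix reduces its spectral radius in two ways at once. It lowers the empirical variance of its entries, at a cost depending on $\mu$, and it compresses its spectrum at fixed variance, at a universal cost. We show that no other strategy is cheaper.

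\subsection{Relation to earlier work}\leavevmode
\head{Gaussian ensembles and Coulomb gases.}
The speed-$n^2$ LDP for Ginibre eigenvalues is due to Ben Arous--Zeitouni \cite{BAZ} and Petz--Hiai \cite{PH}. Exact lower tails for Coulomb gases are obtained in \cite{CMV,WZ}.

\head{Independent non-Gaussian entries.}
For Wigner matrices, concentration at speed $n^2$ is classical \cite{GZ}, and LDPs at slower speeds hold for heavier tails \cite{BC}. Finding the rate at speed $n^2$ is a well-known problem; see \cite{Gui}. Formulas combining a scalar entropy with a rotation-invariant model are familiar from replica calculations \cite{MPR}, and for extensive-rank models they are expected to fail beyond a phase transition \cite{BCKO}. Our rate has this form, and we prove that it holds for every $r$.

\head{Sources of the methods.}
We use H\"ormander's $L^2$ estimate \cite{Hor} and Berndtsson's complex Pr\'ekopa theorem \cite{Ber}. Deriving variance inequalities from the former by using symmetry to remove the holomorphic projection is a known idea \cite{CE}, recently applied to Coulomb gases in \cite{Chaf,BL}. Our normal approximation follows the pattern of Chatterjee's second-order Poincar\'e inequalities \cite{Chat}. Gaussian regularization of eigenvalues, and its use together with Schur coordinates, go back to \'Sniady \cite{Sn1,Sn2}.

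\subsection{Common setting}
A law $\mu$ on $\C$ is \emph{admissible} if it has a bounded rotation-invariant density $f=e^{-\phi}$ such that
\begin{equation}\label{eq:adm}
 s\longmapsto\phi(e^s)\in(-\infty,\infty]\quad\text{is convex and nondecreasing.}
\end{equation}
Thus $\phi$ is subharmonic inside the disk, possibly all of $\C$, that supports $\mu$. For $\xi\sim\mu$, put
\[
 \ell(\gamma)=-\log\E e^{-\gamma|\xi|^2},\qquad
 \Lambda(\sigma)=\sup_{\gamma\ge0}\{\ell(\gamma)-\gamma\sigma\},\qquad
 h(c)=c-1-\log c.
\]
The function $\Lambda$ is Cram\'er's lower-tail rate for $|\xi|^2$, and $\Lambda(0+)=\infty$. The universal part of our rate is
\[
 S(t)=\sup_{c>0}\{J(t\sqrt c)-h(c)\}.
\]

We write $\lambda_i$ for the eigenvalues, $L_n$ for their empirical measure, and $\mathcal P_r$ for the probability measures on $\{|z|\le r\}$. For a probability measure $\nu$, set
\[
 U_\nu(z)=\int\log|z-w|\dd\nu(w),\qquad\Sigma(\nu)=\int U_\nu\dd\nu,\qquad m_2(\nu)=\int|z|^2\dd\nu.
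\]
Constants $C,c>0$ do not depend on $n$.

\subsection{Lower tails}
\begin{theorem}[Exact lower-tail rate]\label{thm:main}
Let $\mu$ be admissible with $\E|\xi|^2=1$. For every $0<r<1$,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\frac1{n^2}\log\Prob\{\rho(X_n)\le r\}=-I_\mu(r),\qquad
 I_\mu(r)=\inf_{\sigma>0}\bigl\{\Lambda(\sigma)+S(r/\sqrt\sigma)\bigr\}.
\end{equation}
Explicitly, there is a unique $\gamma>0$ such that $b=\gamma\ell'(\gamma)$ and $q=1-\sqrt{2b}$ satisfy $b<1/2$ and $r^2=q\ell'(\gamma)/(1-b)$, and
\begin{equation}\label{eq:param}
 I_\mu(r)=\ell(\gamma)+\log(1-b)+J(\sqrt q).
\end{equation}
\end{theorem}

This is the case $V=0$ of a statement about the eigenvalue distribution. Define
\[
 \mathcal I_\mu(\nu)=-\Sigma(\nu)-\frac14+\inf_{\sigma>m_2(\nu)}
 \Bigl\{\Lambda(\sigma)+\frac12\log\frac{\sigma^2}{2(\sigma-m_2(\nu))}\Bigr\}.
\]

\begin{theorem}[Laplace principle for radial subharmonic statistics]\label{thm:laplace}
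Let $\mu$ be admissible and $r>0$. Let $V:\C\to\R$ be continuous, radial and subharmonic, and put
\[
 Z_n(r)=\E\bigl[e^{-n\sum_iV(\lambda_i)};\ \rho(X_n)\le r\bigr].
\]
Then
\[
 \lim_{n\to\infty}\frac1{n^2}\log Z_n(r)=-\inf_{\nu\in\mathcal P_r}\Bigl\{\mathcal I_\mu(\nu)+\int V\dd\nu\Bigr\}.
\]
\end{theorem}

We do not prove a full LDP for $L_n$, and we do not treat real or atomic entries.

\subsection{Examples and scope}
Every rotation-invariant log-concave density is admissible. So are the densities proportional to $e^{-|z|^p}$, $p>0$, and to $(1+|z|^2)^{-p}$, $p>2$, and their dilations. No subgaussian assumption is needed.

\head{The uniform disk law.}
For the uniform law on the disk of radius $\sqrt2$, formula \eqref{eq:param} becomes
\[
 b=1-\frac{2\gamma}{e^{2\gamma}-1},\qquad r^2=\frac{qb}{\gamma(1-b)},\qquad
 I_\mu(r)=J(\sqrt q)+2\log\frac{\gamma}{\sinh\gamma}.
\]
Together with \cite{Han}, this gives both tails of the spectral radius exactly on their exponential scales.

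\head{Behavior near the edge.}
Suppose $v=\E|\xi|^4-1<\infty$. As $r\uparrow1$, we have $\ell(\gamma)+\log(1-b)=(v-1)b^2/2+o(b^2)$, $q=r^2(1+(v-1)b+o(b))$ and $b\sim(1-r^2)^2/2$. Hence
\[
 I_\mu(r)=\frac{(1-r^2)^3}{6}+\frac{3-\E|\xi|^4}{8}(1-r^2)^4+o\bigl((1-r)^4\bigr).
\]
The cubic term is the same as for Ginibre matrices, while the next term depends on the law.

\begin{remark}[Why a structural hypothesis is needed]
Theorem~\ref{thm:main} fails for some bounded, compactly supported, radially nonincreasing densities. Take the equal mixture of the uniform laws on the disks of radii $\eps$ and $\sqrt{4-\eps^2}$. With probability $2^{-n(n+1)/2}$, all entries with $i\ge j$ come from the small disk. Multiplying the $(i,j)$ entry by $e^{L(i-j)/n}$ preserves the spectrum, and by \cite{Lat} the resulting matrix has conditional expected norm at most $C(L^{-1/4}+\eps e^L)$. So for each $r$ the true rate is at most $\frac12\log2$ once $\eps$ is small. On the other hand, $\Lambda(\sigma)\ge\log2-o(1)$ as $\sigma\to0$, uniformly in $\eps\le1$, and $S\ge J$. Thus $I_\mu(r)>\frac34\log2$ for small $r$, uniformly in $\eps$.
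\end{remark}

\subsection{The two proof mechanisms}\leavevmode
\head{Comparison with a Gaussian matrix.}
The set $\{\rho<r\}$ is not convex, but it is pseudoconvex and invariant under $X\mapsto e^{i\theta}X$. These two properties give a dimension-free Poincar\'e inequality, which also holds under arbitrarily strong tilts by regularized radial statistics. We use it to show that, under such a tilt, the rest of the matrix acts on one entry through a Gaussian factor. An interpolation then computes the free energy of the tilt.

\head{Removing the regularization.}
For a nonnormal matrix, $\rho(X)$ can be small without any regularized statistic noticing. Such matrices must be counted at speed $n^2$. We perturb the diagonal blocks of their Schur form. The matrix hardly moves, but the eigenvalues spread out and the Jacobian increases by their gain in logarithmic energy. An energy inequality shows that this makes instability no cheaper than a regular deviation.

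\subsection{Organization}
Section~\ref{sec:inputs} collects the inputs. Section~\ref{sec:reduction} proves the main theorems from Theorem~\ref{thm:comp} and Proposition~\ref{prop:schur}, which are proved in Sections~\ref{sec:comp} and~\ref{sec:schur}.

\section{External inputs and common estimates}\label{sec:inputs}
\subsection{External inputs}
We abbreviate plurisubharmonic to psh. A function on $\C^N$ is \emph{circular} if it is invariant under $x\mapsto e^{i\theta}x$. A domain is \emph{balanced} if it is stable under multiplication by scalars of modulus at most one. We use four established results.

\head{(H)} \cite[Theorem 2.2.1$'$]{Hor}. Let $\Omega$ be pseudoconvex and $H-\kappa|x|^2$ psh, with $\kappa>0$. If $v\in L^2(\Omega,e^{-H})$ is orthogonal to all holomorphic functions in that space, then $\kappa\int|v|^2e^{-H}\le\int\sum_j|\partial v/\partial\bar x_j|^2e^{-H}$.

\head{(B)} \cite{Ber}. Let $D\subset\C\times\C^N$ be pseudoconvex with balanced fibers $D_\zeta$, and let $H(\zeta,x)$ be psh and circular in $x$. If the integrals are finite, then $\zeta\mapsto-\log\int_{D_\zeta}e^{-H(\zeta,x)}\dd x$ is subharmonic.

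\head{(G)} \cite{PH,HM}. Let $\E_a$ refer to entries with density $(a/\pi)e^{-a|z|^2}$. Then $L_n$ satisfies the speed-$n^2$ LDP with good convex rate function
\[
 \mathcal J_a(\nu)=a\,m_2(\nu)-\Sigma(\nu)-\tfrac12\log a-\tfrac34.
\]
Also, $-n^{-2}\log\E_ae^{-n^2\int W\dd L_n}\to\inf_\nu\{\mathcal J_a(\nu)+\int W\dd\nu\}$ for continuous $W\ge0$ of logarithmic growth.

\head{(S)} \cite[Section 6.3]{HKPV}. Fix a partition of $\{1,\dots,n\}$ into consecutive blocks. For $\varphi\ge0$,
\begin{equation}\label{eq:schur}
 \int\varphi(X)\dd X=\mathrm{const}\int\varphi\bigl(Q(B+N)Q^*\bigr)\,\mathcal R(B)\dd B\dd N\dd Q.
\end{equation}
Here $Q$ is Haar unitary, $B$ is block diagonal, and $N$ is strictly block upper triangular. The Jacobian is $\mathcal R(B)=\prod|\lambda-\lambda'|$, over ordered pairs of eigenvalues from different blocks. The cited formula has blocks of size one. Applying it again inside each block gives \eqref{eq:schur}.

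\subsection{Consequences of plurisubharmonicity}
In the next two lemmas, $\Omega$ is a balanced pseudoconvex domain and $H$ is continuous, circular and psh on $\Omega$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Suppose $H-\kappa|x|^2$ is psh. Under the probability measure proportional to $\mathbf 1_\Omega e^{-H}$, every smooth real $g$ of mean zero, with $g$ and $\nabla g$ of polynomial growth, satisfies
\[
 \E g^2\le(2\kappa)^{-1}\E|\nabla g|^2,\qquad\E g^4\le C_\kappa\E|\nabla g|^4.
\]
In particular, $\E|x_j|^2\le1/\kappa$.
\end{lemma}
\begin{proof}
Write $g=\sum_kg_k$ with $g_k(e^{i\theta}x)=e^{ik\theta}g_k(x)$, and put $v=\sum_{k\le0}g_k$. A holomorphic function on $\Omega$ has no negative modes, and its zero mode is constant. So (H) applies to $v$. Since $g_{-k}=\bar g_k$, we have $\E g^2\le2\E|v|^2$. Since $\partial g_k/\partial\bar x_j$ is mode $k+1$ of $\partial g/\partial\bar x_j$, we have $\E|\bar\partial v|^2\le\E|\bar\partial g|^2=\frac14\E|\nabla g|^2$. This proves the first bound. For the second, apply the first to $g$ and to $g^2-\E g^2$, and use Cauchy--Schwarz.
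\end{proof}

\begin{lemma}[Circular psh weights shrink each coordinate]\label{lem:shrink}
Suppose $G(t)=\int_{\Omega\cap\{|x_1|<t\}}e^{-H}$ is finite for all $t$. Let $\mu$ be admissible with density $f$, and let $\pi$ be the probability measure proportional to $f(x_1)\mathbf 1_\Omega e^{-H}$. Then $\pi\{|x_1|<t\}\ge\mu\{|z|<t\}$ for all $t>0$.
\end{lemma}
\begin{proof}
By (B) on $\{x\in\Omega,\ |x_1|<|e^\zeta|\}$, the function $\log G(e^s)-2s$ is concave. It is bounded below as $s\to-\infty$, so $G(t)/t^2$ is nonincreasing. Write $f(z)=\int\mathbf 1_{|z|<R}\dd\vartheta(R)$ with $\vartheta\ge0$. The unnormalized masses of $\{|x_1|<t\}$ and of its complement satisfy
\[
 \int G(t\wedge R)\dd\vartheta\ge\frac{G(t)}{t^2}\int(t\wedge R)^2\dd\vartheta,\qquad
 \int(G(R)-G(t))_+\dd\vartheta\le\frac{G(t)}{t^2}\int(R^2-t^2)_+\dd\vartheta.
\]
The two right sides are proportional to the corresponding masses of $\mu$.
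\end{proof}

Our formulas are instances of the following transform of a function $g$ on $(0,\infty)$:
\begin{equation}\label{eq:T}
 \T[g]=\inf_{\sigma>0}\Theta_g(\sigma),\qquad
 \Theta_g(\sigma)=\Lambda(\sigma)+\sup_{a>0}\{g(a)-h(a\sigma)\}.
\end{equation}
It is monotone in $g$ and commutes with adding constants.

\begin{lemma}[The saddle point]\label{lem:saddle}
Let $\mu$ be admissible. Let $g$ be differentiable and convex in $\log a$, with $g(a)+\log a$ concave in $a$. If $\gamma\ge0$ and $a,\sigma>0$ satisfy
\begin{equation}\label{eq:saddle}
 \sigma=\ell'(\gamma)=g'(a)+\frac1a=\frac1{a+\gamma},
\end{equation}
then $\T[g]=\Theta_g(\sigma)=\ell(\gamma)+g(a)+\log(a\sigma)$.
\end{lemma}
\begin{proof}
By concavity, $\gamma$ and $a$ attain the two suprema in $\Theta_g(\sigma)$, which gives its value. Testing with $\gamma e^{-t}$ and $ae^{-t}$ gives
\[
 \Theta_g(\sigma e^t)\ge\ell(\gamma e^{-t})+g(ae^{-t})+\log(a\sigma).
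\]
The right side is convex in $t$; for its first term, apply (B) to $\phi(z)+\gamma|e^{-\zeta/2}z|^2$. Its derivative at zero is $-\gamma\sigma-(a\sigma-1)=0$.
\end{proof}

\subsection{Radial profiles and regularized potentials}
The \emph{profile} of $\nu$ is the average of $U_\nu$ over the circle $|z|=e^s$:
\[
 u_\nu(s)=\int\max(s,\log|z|)\dd\nu(z),\qquad u_\nu'(s)=\nu\{|z|\le e^s\}\ \text{ a.e.}
\]
Profiles are exactly the convex nondecreasing functions with $u(s)-s\to0$ as $s\to\infty$. Averaging $\nu$ over rotations preserves its profile and, by concavity, does not decrease $\Sigma(\nu)$. For rotation-invariant $\nu$,
\begin{equation}\label{eq:energy}
 \Sigma(\nu)=\mathcal E(u_\nu),\qquad\mathcal E(u):=\int_\R\bigl(\mathbf 1_{s>0}-u'(s)^2\bigr)\dd s.
\end{equation}
Symmetry of the logarithmic kernel gives
\begin{equation}\label{eq:mono}
 U_\nu\le U_{\nu'}+\delta\ \text{ on }\C\quad\Longrightarrow\quad\Sigma(\nu)\le\Sigma(\nu')+2\delta.
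\end{equation}
We normalize $V(0)=0$. Then $V(z)=\int(\log|z|-s)_+\dd\omega(s)$ for a measure $\omega\ge0$, so
\begin{equation}\label{eq:V}
 \int V\dd\nu=\int(u_\nu(s)-s)\dd\omega(s).
\end{equation}
In particular, $\int V\dd\nu$ and $m_2(\nu)$ increase with the profile.

For $\eta\ge0$, define
\[
 U_\eta(z;X)=\frac1{2n}\log\det\bigl((X-z)^*(X-z)+\eta^2\bigr),
\]
and let $u_\eta(s;X)\ge u_{L_n}(s)\ge s$ be its average over $|z|=e^s$. The Cauchy--Binet formula
\begin{equation}\label{eq:CB}
 \det(M^*M+\eta^2)=\sum_{|I|=|I'|}\eta^{2(n-|I|)}|\det M_{I,I'}|^2
\end{equation}
shows that $U_\eta$ is psh in $(z,X)$. By \eqref{eq:V}, the continuous function $X\mapsto\int V\dd L_n$ is circular and psh. The set $\{\rho<r\}$ is balanced and pseudoconvex, since $2^{-k}\log\|X^{2^k}\|\downarrow\log\rho(X)$. The set $\{\rho=r\}$ is Lebesgue null, by homogeneity.

We put $x=\sqrt nX$ and view $x$ as a point of $\R^{2n^2}$. A \emph{tilt} is a sequence
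\[
 F_n(x)=n^2\sum_{i=1}^k\chi_i\bigl(u_\eta(s_i;X)-s_i\bigr),
\]
where $\eta>0$, $k$, $s_i$ and $\chi_i$ do not depend on $n$. Each $\chi_i:[0,\infty)\to[0,\infty)$ is smooth, convex and nondecreasing, with bounded derivatives of every positive order. A tilt is nonnegative, psh, and invariant under $x\mapsto e^{i\theta}QxQ^*$ for unitary $Q$. We write $\|\cdot\|_4$ for the Schatten $4$-norm.

\begin{lemma}[Derivative bounds]\label{lem:deriv}
With derivatives taken in $x$, we have $|\nabla U_\eta|\le C/(\eta n)$. For each tilt there is $K$ such that
\[
 \|\nabla^2F_n\|_{\mathrm{op}}\le K,\qquad\|\nabla^3F_n[v]\|_4\le Kn^{-1/4}|v|.
\]
For fixed $n$, all derivatives of $F_n$ of positive order are bounded.
\end{lemma}
\begin{proof}
Put $\hat v=\left(\begin{smallmatrix}0&v\\v^*&0\end{smallmatrix}\right)$ and $R=(\widehat{X-z}-i\eta)^{-1}$, so $\|R\|_{\mathrm{op}}\le1/\eta$. The $p$th derivative of $U_\eta$ is a fixed linear combination of the terms $n^{-1-p/2}\operatorname{Re}\tr(R\hat v_1\cdots R\hat v_p)$, with the directions permuted. This gives the gradient bound and $\|\nabla^2U_\eta\|_{\mathrm{op}}\le C_\eta n^{-2}$, hence $\|\nabla^2U_\eta\|_4\le C_\eta n^{-3/2}$. The operator $Y\mapsto(R\hat vR)YR$ has Schatten norm $\|R\hat vR\|_4\|R\|_4\le C_\eta n^{1/4}|v|$. So $\|\nabla^3U_\eta[v]\|_4\le C_\eta n^{-9/4}|v|$. Average over $z$ and apply the chain rule.
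\end{proof}

\section{Reduction and proofs of the main theorems}\label{sec:reduction}
\subsection{The two probability inputs}
Call a radial function $\psi$ \emph{regular} if it is smooth, its derivatives of each order $\ge2$ are bounded, and $\psi-\kappa|z|^2$ is subharmonic for some $\kappa>0$. Call $\mu$ regular if $\phi$ is. We write $\Phi(x)=\sum_{i,j}\phi(x_{ij})$.

\begin{theorem}[Gaussian comparison]\label{thm:comp}
Let $\mu$ be regular and let $F_n$ be a tilt. Every subsequence has a further subsequence along which $-n^{-2}\log\E_ae^{-F_n}$ converges, for all $a>0$, to a function $g(a)$, and
\[
 -n^{-2}\log\E e^{-F_n}\longrightarrow\T[g].
\]
The infimum in \eqref{eq:T} is attained at some $\sigma\le\E|\xi|^2$.
\end{theorem}

For the second input, put $\Sigma_j(\nu)=\iint\max(\log|z-w|,-j)\dd\nu(z)\dd\nu(w)$.

\begin{proposition}[Energy gain]\label{prop:schur}
Let $\mu$ be regular, $F_n$ a tilt, and $\beta$ a probability measure with finite logarithmic moment and finite $\Sigma(\beta)$. Fix $C_0,j\ge1$ and $\delta>0$. Let
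\[
 \mathcal G=\bigl\{\|X\|_{\HS}^2\le C_0n,\quad F_n=0,\quad U_{\eta'}(\cdot\,;X)\ge U_\beta-\delta\text{ on }\C\bigr\}.
\]
If $\eta'>0$ is small enough, then for all large $n$,
\[
 \E\bigl[e^{-n^2\Sigma_j(L_n)};\ \mathcal G\bigr]\le e^{-n^2(\Sigma(\beta)-6\delta)}\,\E e^{-F_n}.
\]
\end{proposition}

Our goal is
\begin{equation}\label{eq:goal}
 -n^{-2}\log Z_n(r)\longrightarrow\T[g_*],\qquad
 g_*(a):=\min_{\nu\in\mathcal P_r}\Bigl\{\mathcal J_a(\nu)+\int V\dd\nu\Bigr\}.
\end{equation}
Testing with a fixed $\nu$ shows that $0\le\T[g_*]<\infty$. Until Subsection~\ref{sec:completion}, we assume that $\mu$ is regular.

\subsection{The upper bound}
The following inequality is the reason instability does not lower the rate.

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\beta$ be rotation invariant with finite profile and finite energy. Suppose $\nu\in\mathcal P_r$ and $\nu'$ satisfy $u_\nu,u_{\nu'}\le u_\beta$. Then, for every $a>0$,
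\[
 \Sigma(\beta)-\Sigma(\nu)+\int V\dd\nu+\mathcal J_a(\nu')\ge g_*(a).
\]
\end{lemma}
\begin{proof}
We may assume that $\nu,\nu'$ are rotation invariant with finite energy. Let $u_+$ and $u_-$ be the maximum and minimum of their profiles. By \eqref{eq:energy},
\[
 \mathcal E(u_+)+\mathcal E(u_-)=\Sigma(\nu)+\Sigma(\nu').
\]
Since $u_+$ is a profile below $u_\beta$, \eqref{eq:mono} gives $\mathcal E(u_+)\le\Sigma(\beta)$.

We have $u_-(s)\ge s$, with equality for $s\ge\log r$. So the convex envelope of $u_-$ is the profile of a rotation-invariant $\nu''\in\mathcal P_r$. On each bounded component of the set where the two differ, the envelope replaces $u_-'$ by its average. On an unbounded component the envelope is constant, because finite energy gives $u_-(s)=o(|s|)$ as $s\to-\infty$. Therefore
\[
 \Sigma(\nu'')\ge\mathcal E(u_-)\ge\Sigma(\nu)+\Sigma(\nu')-\Sigma(\beta).
\]
Also $m_2(\nu'')\le m_2(\nu')$ and $\int V\dd\nu''\le\int V\dd\nu$, by \eqref{eq:V}. Test $g_*(a)$ with $\nu''$.
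\end{proof}

\begin{proof}[Proof that $\liminf(-n^{-2}\log Z_n(r))\ge\T{[g_*]}$]
Work along a subsequence attaining the lower limit.

\emph{The conditioned profile.}
Let $\pi_n$ be the law of $X_n$ reweighted by $\mathbf 1_{\rho<r}e^{-n^2\int V\dd L_n}/Z_n(r)$. Lemmas~\ref{lem:poincare} and~\ref{lem:deriv} give
\[
 \E_{\pi_n}\|X\|_{\HS}^2\le Cn,\qquad\operatorname{Var}_{\pi_n}U_\eta(z;X)\le C(\eta n)^{-2}.
\]
The function $U_\eta(\cdot\,;X)$ is $1/\eta$-Lipschitz, and its mean is radial. Along a further subsequence, for each rational $\eta>0$, it therefore converges locally uniformly in $\pi_n$-probability to a deterministic radial function $\bar u_\eta(\log|z|)$. The functions $\bar u_\eta$ are convex and nondecreasing. By Jensen's inequality,
\[
 s\le\bar u_\eta(s)\le\tfrac12\log(e^{2s}+C+\eta^2).
\]
As $\eta\downarrow0$, they decrease to the profile $u_\beta$ of a rotation-invariant probability measure $\beta$.

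\emph{Choice of tilt.}
Enumerate the rationals as $s_1,s_2,\dots$. The closed sets
\[
 \mathcal K_j=\{\nu:u_\nu(s_i)\le u_\beta(s_i)+3/j\text{ for }i\le j\}
\]
decrease to $\mathcal K=\{\nu:u_\nu\le u_\beta\}$. Fix $j$, and choose $\eta$ with $\bar u_\eta(s_i)<u_\beta(s_i)+1/j$ for $i\le j$. Take the tilt
\[
 F_n=n^2\sum_{i\le j}\chi\bigl(u_\eta(s_i;X)-u_\beta(s_i)-2/j\bigr),
\]
where $\chi=0$ on $(-\infty,0]$ and $\chi(1/j)\ge j$. Then $\pi_n\{F_n=0\}\to1$, while $F_n\ge jn^2$ whenever $L_n\notin\mathcal K_j$. By (G), every Gaussian limit $g$ for this tilt satisfies
\[
 g(a)\ge g_j(a):=\min\Bigl\{j,\inf_{\mathcal K_j}\mathcal J_a\Bigr\}.
\]
Theorem~\ref{thm:comp} now gives
\begin{equation}\label{eq:tj}
 \liminf\bigl(-n^{-2}\log\E e^{-F_n}\bigr)\ge t_j:=\inf_{0<\sigma\le\E|\xi|^2}\Theta_{g_j}(\sigma).
\end{equation}
Since $\mathcal J_a$ is good, $g_j\uparrow g_\infty:=\inf_{\mathcal K}\mathcal J_a$. The functions $\Theta_{g_j}$ are lower semicontinuous, increase with $j$, and dominate $\Lambda$. By compactness, $\lim_jt_j\ge\T[g_\infty]$.

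If $\Sigma(\beta)=-\infty$, then $g_\infty=\infty$ by \eqref{eq:mono}, and the bound $Z_n(r)\le2\E e^{-F_n}$ finishes the proof. So assume that $\Sigma(\beta)$ is finite.

\emph{The energy gain.}
Fix $\delta>0$ and a large $C_0$, and take a rational $\eta'$ as in Proposition~\ref{prop:schur}. We claim that $\pi_n(\mathcal G)\ge1/2$ for large $n$. The inequality $U_{\eta'}\ge U_\beta-\delta$ holds on any fixed disk with probability tending to one. If $\|X\|_{\HS}^2\le C_0n$, then at most $C_0n/|z|$ singular values of $X-z$ lie below $|z|-|z|^{1/2}$. Hence $U_{\eta'}(z;X)\ge\log|z|-o(1)$ as $|z|\to\infty$, uniformly in such $X$ and in $n$. Since $U_\beta(z)-\log|z|\to0$, the claim follows.

Put $A_j=\sup\{\Sigma_j(\nu)-\int V\dd\nu:\nu\in\mathcal K_j\cap\mathcal P_r\}$. On $\mathcal G\cap\{\rho<r\}$ we have $-\int V\dd L_n\le A_j-\Sigma_j(L_n)$. The proposition gives
\[
 Z_n(r)\le2e^{n^2(A_j-\Sigma(\beta)+6\delta)}\,\E e^{-F_n}.
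\]
By compactness, $A_j$ decreases to $A=\sup\{\Sigma(\nu)-\int V\dd\nu:\nu\in\mathcal K\cap\mathcal P_r\}$. Use \eqref{eq:tj}, then let $\delta\to0$ and $j\to\infty$:
\[
 \liminf\bigl(-n^{-2}\log Z_n(r)\bigr)\ge\Sigma(\beta)-A+\T[g_\infty].
\]
Lemma~\ref{lem:energy} says that $\Sigma(\beta)-A+g_\infty\ge g_*$, which completes the proof.
\end{proof}

\subsection{The lower bound}
We first show that regularization changes little for Gaussian matrices, whatever their eigenvalues.

\begin{lemma}[Conditional Gaussian stability]\label{lem:gauss}
For all $z\in\C$ and $a,\eta,\tau>0$,
\[
 \E_a[U_\eta(z;X)\mid L_n]\le\frac12\int\log(|z-w|^2+\tau)\dd L_n(w)+\frac{\eta^2}{2}\,a\bigl(e^{1/(a\tau)}-1\bigr).
\]
\end{lemma}
\begin{proof}
By (S), given the eigenvalues, the Schur form $M$ of $X-z$ has independent centered Gaussian entries of variance $1/(an)$ above the diagonal. Expand the minors in \eqref{eq:CB}. The terms of each minor are orthogonal. A term partitions $\{1,\dots,n\}$ into fixed points and $n-|I|$ increasing paths, where a path may have a single vertex. A fixed point $i$ contributes $|\lambda_i-z|^2$, and a path on $p$ vertices contributes $\eta^2(an)^{1-p}$.

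Let $Y$ be Poisson with mean $an\eta^2$. Then $\E Y^p$ is the sum of $(an\eta^2)^{\#\text{parts}}$ over partitions of a $p$-element set. With expectations over $M$ and $Y$ only,
\[
 \E\det(M^*M+\eta^2)=\E\prod_i\Bigl(|\lambda_i-z|^2+\frac Y{an}\Bigr)
 \le\E e^{Y/(a\tau)}\prod_i(|\lambda_i-z|^2+\tau).
\]
Apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof that $\limsup(-n^{-2}\log Z_n(r))\le\T{[g_*]}$]
By uniform approximation on $\{|z|\le r\}$, we may assume that $\omega$ in \eqref{eq:V} has finite support. Write $T_*=\T[g_*]$. Fix $0<\eps<1/3$ and a large $M$, and put
\begin{gather*}
 W(z)=V(z)+M(\log|z|-\log r)_+=\sum_ic_i(\log|z|-s_i)_+,\\
 F_n=n^2\sum_ic_i\bigl(u_\eta(s_i;X)-s_i\bigr)\ge n^2\int W\dd L_n.
\end{gather*}

\emph{The cost of the tilt.}
Choose $\sigma$ with $\Theta_{g_*}(\sigma)\le T_*+\eps$. Since $g_*(a)\le C-\frac12\log a$ for $a\le1$, there is $a_0>0$ with $g_*(a_0)+\log(a_0\sigma)+2\le0$.

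As $\tau\to0$, the average of $\frac12\log(|z-w|^2+\tau)$ over $|z|=e^s$ tends to $\max(s,\log|w|)$ uniformly in $w$. The last term in Lemma~\ref{lem:gauss} decreases in $a$. We can thus choose $\tau$, and then $\eta$, so that
\[
 \E_a[F_n\mid L_n]\le n^2\Bigl(\int W\dd L_n+\eps\Bigr)\qquad(a\ge a_0).
\]
By Jensen's inequality and (G), every Gaussian limit satisfies $g\le g_*+\eps$ on $[a_0,\infty)$. The function $g(a)+\log a$ is nondecreasing, so $g(a)-h(a\sigma)\le0$ for $a<a_0$. Hence $\T[g]\le T_*+2\eps$. By Theorem~\ref{thm:comp}, $\E e^{-F_n}\ge e^{-n^2(T_*+3\eps)}$ for large $n$.

\emph{Few outliers.}
Under the tilted law, the off-diagonal entries of $xx^*$ have mean zero, by invariance under diagonal unitary conjugation. By Lemma~\ref{lem:poincare}, all its entries have variance at most $Cn$, and the diagonal means are at most $Cn$. So $\tr(XX^*)^2\le Cn$ with tilted probability at least $1/2$, where $C$ does not depend on $M$ or $\eta$.

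Put $r'=e^\eps r$ and $\delta=(T_*+2)/(M\eps)<1$. If more than $\delta n$ eigenvalues have modulus above $r'$, then $F_n\ge(T_*+2)n^2$. Therefore
\begin{equation}\label{eq:few}
 \E\bigl[e^{-n^2\int V\dd L_n};\ \mathcal A\bigr]\ge\tfrac14e^{-n^2(T_*+3\eps)},
\end{equation}
where $\mathcal A=\{\tr(XX^*)^2\le Cn,\ \#\{i:|\lambda_i|>r'\}\le\delta n\}$.

\emph{Moving the outliers.}
Use \eqref{eq:schur} with blocks of size one. Fix the set $O$ of positions of the outliers; there are at most $2^n$ choices. Fix also $Q$, $N$ and the other eigenvalues. We compare the integral over outliers allowed by $\mathcal A$ with the integral over $\{|\lambda_i|\le r',\ i\in O\}$.

On $\mathcal A$, Weyl's inequality gives $\sum_i|\lambda_i|^4\le Cn$. The outliers thus range over a set of volume at most $e^{Cn\log n}$, and $\sum_{i\in O}|\lambda_i|^2\le C\delta^{1/2}n$. Since $|\nabla\Phi(x)|\le C|x|$, moving them into the disk changes $\Phi$ by at most $C\delta^{1/4}n^2$. It does not increase $\int V\dd L_n$.

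Before the move, the factors of $\mathcal R$ involving $O$ have product at most
\[
 \exp\Bigl\{2\sum_{i\in O}\sum_k(|\lambda_i|+|\lambda_k|)\Bigr\}\le e^{C\delta^{3/4}n^2}.
\]
After the move, the integral of that product is at least $e^{-C\delta n^2-Cn}$. This follows from Jensen's inequality, because the potential of a uniform disk is bounded below. So the left side of \eqref{eq:few} is at most $e^{(C\delta^{1/4}+o(1))n^2}Z_n(r')$.

Finally, $\phi$ and $V$ are radially nondecreasing, so scaling gives $Z_n(r)\ge e^{-2\eps n^2}Z_n(r')$. Let $n\to\infty$, then $M\to\infty$, and then $\eps\to0$.
\end{proof}

\subsection{Completion of the proofs}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
We first extend \eqref{eq:goal} to every admissible $\mu$. By \eqref{eq:adm}, $\phi$ is almost everywhere an increasing limit of finite sums $\phi(0)+\sum_ic_i(\log|z|-s_i)_+$ with $c_i\ge0$. Mollify these radially, add a small multiple of $|z|^2$, and normalize. This gives regular densities converging to $f$ in $L^1$ and locally uniformly inside its support. Given $\eps>0$, there are therefore a regular law $\tilde\mu$ and a centered disk, of mass at least $e^{-\eps}$ for both laws, on which $|\log(\tilde f/f)|\le\eps$.

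Replace the entry laws one at a time. At each step, the other entry densities and the weight in $Z_n(r)$ form a circular psh weight on a balanced pseudoconvex domain. By Lemma~\ref{lem:shrink}, restricting the current entry to the disk loses at most a factor $e^{-\eps}$, under either law. Each replacement thus changes $\log Z_n(r)$ by at most $2\eps$. The same argument with the weight $e^{-\gamma|z|^2}$ gives $|\tilde\ell-\ell|\le2\eps$. So both sides of \eqref{eq:goal} change by at most $2\eps$, and \eqref{eq:goal} holds for $\mu$.

The function $\mathcal J_a(\nu)+\int V\dd\nu-h(a\sigma)$ is concave in $a$, and convex and lower semicontinuous on the compact set $\mathcal P_r$. Sion's minimax theorem exchanges $\sup_a$ and $\min_\nu$. It remains to compute
\[
 \sup_{a>0}\{\mathcal J_a(\nu)-h(a\sigma)\}=-\Sigma(\nu)-\frac14+\frac12\log\frac{\sigma^2}{2(\sigma-m_2(\nu))}
\]
for $\sigma>m_2(\nu)$. For other $\sigma$ the supremum is infinite.
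\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=0$. For rotation-invariant $\nu\in\mathcal P_r$, \eqref{eq:energy} gives
\[
 \mathcal J_a(\nu)=-\log(r\sqrt a)-\frac34+\int_{-\infty}^{\log r}\bigl\{u_\nu'(s)^2+2ae^{2s}(1-u_\nu'(s))\bigr\}\dd s.
\]
The minimizer has $u_\nu'=\min(1,ae^{2s})$, so $g_*(a)=J(r\sqrt a)$. Thus \eqref{eq:goal} is \eqref{eq:main}.

This $g_*$ meets the hypotheses of Lemma~\ref{lem:saddle}. With $q=ar^2<1$, we have $ag_*'(a)=-(1-q)^2/2$, and \eqref{eq:saddle} reads
\[
 b=\gamma\ell'(\gamma)=\tfrac12(1-q)^2,\qquad r^2=\ell'(\gamma)\frac q{1-b}=\ell'(\gamma)\frac{2q}{1+2q-q^2}.
\]
The function $\ell$ is convex in $\log\gamma$, so $b$ is nondecreasing. It tends to $1$ because $f$ is continuous and positive at the origin. Also, $\ell'$ decreases strictly from $1$. Hence $r$ decreases strictly from $1$ to $0$ as $b$ runs from $0$ to $1/2$. Lemma~\ref{lem:saddle} gives \eqref{eq:param}.
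\end{proof}

\section{Proof of the Gaussian comparison}\label{sec:comp}
We identify the law of one entry under a tilt, and then integrate along an interpolation.

\subsection{The law of one entry}
\begin{proposition}[One-entry limit]\label{prop:entry}
Let $\psi$ be regular and $F_n$ a tilt. Give $x$ the density proportional to $\exp\{-\sum_{i,j}\psi(x_{ij})-F_n(x)\}$. Every subsequence has a further subsequence along which $x_{12}$ converges, in law and with second moments, to the law proportional to $e^{-\psi(z)-\gamma|z|^2}$ for some $\gamma\ge0$.
\end{proposition}
\begin{proof}
Put $o=(1,2)$, and choose $\kappa>0$ with $\psi-2\kappa|z|^2$ subharmonic. In this proof, expectations refer to the measure proportional to $e^{-H}$, where
\[
 H(x)=\kappa|x_o|^2+\sum_{e\ne o}\psi(x_e)+F_n(x).
\]
Lemma~\ref{lem:poincare} applies, and $\|\nabla^2H\|_{\mathrm{op}}\le K$. We show that $y=\operatorname{Re}x_o$ is asymptotically Gaussian.

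Let $P_t$ be the semigroup generated by $\mathsf L=\Delta-\nabla H\cdot\nabla$. Put $w_t=P_ty$, $v_t=\nabla w_t$ and $A_t=\nabla^2w_t$. For fixed $n$, the drift has bounded derivatives of every positive order. So does $w_t$ on bounded time intervals, and $|v_t|\le e^{Kt}$. Differentiating $\partial_tw_t=\mathsf Lw_t$ twice, and using $A_0=0$, gives
\begin{equation}\label{eq:duhamel}
 A_t=-\int_0^tP_{t-s}\bigl(\nabla^2H\,A_s+A_s\nabla^2H+\nabla^3H[v_s]\bigr)\dd s.
\end{equation}

\emph{The other coordinates of the gradient are centered.}
The torus action $x_{jk}\mapsto e^{i(\theta+\theta_j-\theta_k)}x_{jk}$ preserves $H$ and commutes with $P_t$. Let $c_e$ be the character by which it acts on $x_e$. Then $\partial_{x_e}P_tx_o$ and $\partial_{\bar x_e}P_tx_o$ transform by $c_o\bar c_e$ and $c_oc_e$. Both characters are nontrivial when $e\ne o$. Thus $\E(v_t)_p=0$ for every real coordinate $p$ not belonging to $o$.

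Write $\sum'$ for the sum over these coordinates. The fourth-moment bound of Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:l4}
 \E{\sum_p}'(v_t)_p^4\le C\,\E\sum_p\bigl((A_t^2)_{pp}\bigr)^2\le C\,\E\|A_t\|_4^4.
\end{equation}

\emph{The Hessian is small.}
The entrywise part of $\nabla^3H[v]$ is block diagonal. Its $2\times2$ block at $e$ has norm at most $C|v_e|$, and its block at $o$ vanishes. By Lemma~\ref{lem:deriv},
\[
 \|\nabla^3H[v]\|_4\le C\Bigl({\sum_p}'v_p^4\Bigr)^{1/4}+Kn^{-1/4}|v|.
\]
Let $d(t)=(\E\|A_t\|_4^4)^{1/4}$. By Jensen's inequality, $P_t$ contracts this norm. Hence \eqref{eq:duhamel} and \eqref{eq:l4} yield
\[
 d(t)\le C\int_0^t\bigl(d(s)+n^{-1/4}e^{Ks}\bigr)\dd s.
\]
Gronwall's inequality gives $d(t)\le C_Tn^{-1/4}$ for $t\le T$.

\emph{Stein's identity.}
Put $\Gamma=\int_0^T\partial_yw_t\dd t$. Since $|\nabla\partial_yw_t|\le\|A_t\|_4$, the Poincar\'e inequality gives $\operatorname{Var}\Gamma\to0$ for fixed $T$. It also gives $\E w_T^2\le Ce^{-2cT}$. For smooth Lipschitz $\varphi$, integration by parts shows that
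\[
 \E[y\varphi(y)]=\E[\Gamma\varphi'(y)]+\E[w_T\varphi(y)]=\E\Gamma\,\E\varphi'(y)+o(1)+O(e^{-cT}).
\]
The choice $\varphi(y)=y$ gives $\E\Gamma=\E y^2+O(e^{-cT})$. Letting $n\to\infty$ and then $T\to\infty$, we obtain
\[
 \E[y\varphi(y)]-\E y^2\,\E\varphi'(y)\longrightarrow0.
\]
As $\E y^4$ is bounded, every limit law of $y$ is a centered Gaussian. Its variance is at least $1/K$, because $\E[y\,\partial_yH]=1$ and $\E(\partial_yH)^2=\E\partial_y^2H\le K$.

By rotation invariance, every limit law of $x_o$ has density proportional to $e^{-(\kappa+\gamma)|z|^2}$ for some $\gamma$. Lemma~\ref{lem:shrink}, with $f$ proportional to $e^{-\kappa|z|^2}$, gives $\gamma\ge0$. To return to the measure in the statement, reweight by $e^{-\psi(x_o)+\kappa|x_o|^2}$. This continuous weight is at most $Ce^{-\kappa|x_o|^2}$, so the conclusion follows.
\end{proof}

\subsection{Interpolation at constant variance}
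\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Choose $\kappa>0$ with $\phi-\kappa|z|^2$ subharmonic. The function $t\phi+\alpha|z|^2$ is regular on $\mathcal D=\{(t,\alpha):0\le t\le1,\ \alpha>-t\kappa\}$. Define
\[
 p_n(t,\alpha)=-\frac1{n^2}\log\int e^{-t\Phi(x)-\alpha|x|^2-F_n(x)}\dd x,\qquad
 p^0(t,\alpha)=-\log\int_\C e^{-t\phi(z)-\alpha|z|^2}\dd z.
\]
Since $0\le F_n\le Cn^2+K|x|^2$, the $p_n$ are locally bounded. Their first and second derivatives are, up to sign, $n^{-2}$ times the means and covariances of $\Phi$ and $|x|^2$. Lemma~\ref{lem:poincare} bounds these locally uniformly in $n$. Along a subsequence, $p_n\to p$ in $C^1_{\rm loc}(\mathcal D)$, and $\nabla p$ is locally Lipschitz.

We must compute $p(1,0)$, given that $p(0,a)=g(a)+\log(a/\pi)$. Note that $g$ meets the hypotheses of Lemma~\ref{lem:saddle}. Indeed, $p$ is concave, and convexity in $\log a$ follows from (B) applied to $|x|^2+F_n(e^{-\zeta/2}x)$.

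\emph{A common equation.}
All off-diagonal entries have the same law. By Proposition~\ref{prop:entry}, at each point of $\mathcal D$ there is $\gamma\ge0$ with
\begin{equation}\label{eq:grad}
 \nabla p(t,\alpha)=\nabla p^0(t,\alpha+\gamma).
\end{equation}
Since $\partial_\alpha^2p^0<0$, the relation $\partial_tp^0=\mathcal H(t,\partial_\alpha p^0)$ defines a smooth function $\mathcal H$. By \eqref{eq:grad}, $p$ also solves $\partial_tp=\mathcal H(t,\partial_\alpha p)$.

Differentiating almost everywhere, the locally Lipschitz function $\sigma=\partial_\alpha p$ satisfies $\partial_t\sigma=\partial_2\mathcal H(t,\sigma)\,\partial_\alpha\sigma$. The flow of $\dot\alpha=-\partial_2\mathcal H(t,\sigma(t,\alpha))$ is locally bi-Lipschitz. So $\sigma$ is constant along almost every trajectory, and by continuity along all of them. On a trajectory,
\begin{equation}\label{eq:char}
 \dot\alpha=-\partial_2\mathcal H(t,\sigma),\qquad\dot p=\mathcal H(t,\sigma)-\sigma\,\partial_2\mathcal H(t,\sigma).
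\end{equation}
The same statements hold for $p^0$.

\emph{Following one trajectory.}
Now let $\gamma$ and $\sigma$ denote their values at $(1,0)$, so $\sigma=\ell'(\gamma)\le\E|\xi|^2$. The trajectory $\alpha^0(t)$ of $p^0$ through $(1,\gamma)$ is defined by $\partial_\alpha p^0=\sigma$. Since $\phi$ is strictly increasing in $|z|$, the second moment $\partial_\alpha p^0$ is strictly decreasing in both variables. So this trajectory exists on $[0,1]$, and it decreases strictly from $\alpha^0(0)=1/\sigma$ to $\gamma$.

By \eqref{eq:char}, the trajectory of $p$ through $(1,0)$ is $\alpha^0(t)-\gamma$. It stays in $\mathcal D$ and starts at $a=1/\sigma-\gamma>0$. Thus $g'(a)+1/a=\sigma$, and \eqref{eq:saddle} holds. The increments of $p$ and $p^0$ along the two trajectories agree, so
\[
 p(1,0)=p(0,a)+p^0(1,\gamma)-p^0(0,1/\sigma)=g(a)+\ell(\gamma)+\log(a\sigma).
\]
By Lemma~\ref{lem:saddle}, this equals $\T[g]=\Theta_g(\sigma)$.
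\end{proof}

\section{The block Schur estimate}\label{sec:schur}
Split $\{1,\dots,n\}$ into $m$ blocks of sizes $n_i\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}$. Let $G$ be block diagonal, with independent centered circular Gaussian entries of variance $1/n_i$ in block $i$. It has only about $n^2/m$ random entries, but this is enough to remove the instability of the whole matrix.

\begin{lemma}[Regularization by diagonal blocks]\label{lem:block}
Fix $C_0$, $m$ and $\eps,\delta\in(0,1)$. The following holds for all small $\eta'>0$, uniformly in $n\ge m$. If $D$ is block diagonal, and $N$ is strictly block upper triangular with $\|N\|_{\HS}^2\le C_0n$, then
\[
 n^{-1}\E\log|\det(D+\eps G)|\ge U_{\eta'}(0;D+N)-\delta.
\]
\end{lemma}
\begin{proof}
\emph{One block.}
Consider a block of size $k$, and let $\tau>0$. By unitary invariance, we may take this block of $D$ to be diagonal. Write it as $D_1\oplus D_2$, where $D_2$ contains the $l$ singular values below $\tau$. Split the noise into four corresponding pieces $G_{uv}$.

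Each piece can be multiplied by an independent uniform phase. Since $\log|\det|$ is psh, deleting $G_{11}$ and $G_{21}$ cannot increase the expectation. The determinant then factors. The function $\zeta\mapsto\E\log|\det(\zeta D_2+\eps G_{22})|$ is radial and subharmonic, so it is smallest at zero.

The variable $k^l|\det G_{22}|^2$ is a product of Gamma variables $\Gamma_1,\dots,\Gamma_l$ of shapes $1,\dots,l$, and $\E\log\Gamma_i\ge\log(i/2)$. Therefore
\[
 \E\log|\det(\eps G_{22})|\ge\frac l2\log\frac{\eps^2l}{2ek}\ge l\log\tau-\frac{k\tau^2}{\eps^2},
\]
where we used $u\log(u/v)\ge-v/e$. Sum over the blocks. Since $\log\max(s,\tau)\ge\frac12\log(s^2+\tau^4)-\tau^2/2$, we obtain
\begin{equation}\label{eq:oneblock}
 n^{-1}\E\log|\det(D+\eps G)|\ge U_{\tau^2}(0;D)-2\tau^2/\eps^2.
\end{equation}

\emph{Restoring the upper blocks.}
Let $Y$ equal $\theta^{-i}$ times the identity on block $i$, with $0<\theta<1$. Then $YDY^{-1}=D$ and $\|YNY^{-1}\|_{\HS}\le\theta\|N\|_{\HS}$. Conjugation by $Y$ multiplies a minor of size $n-p$ by a factor of at least $\theta^{mp}$. For $\eta'\le\tau^2\theta^m$, \eqref{eq:CB} and Lemma~\ref{lem:deriv} give
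\[
 U_{\eta'}(0;D+N)\le U_{\tau^2}(0;D+YNY^{-1})\le U_{\tau^2}(0;D)+C\theta\sqrt{C_0}/\tau^2.
\]
Combine this with \eqref{eq:oneblock}, choosing $\tau$ and then $\theta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
We will choose $\eps$ and then $m$; Lemma~\ref{lem:block} then determines $\eta'$. Use \eqref{eq:schur}, and fix $Q$ and $N$. Regard $H=\Phi+F_n$ as a function of the block diagonal part. Let $B$ be such that $X=Q(B+N)Q^*\in\mathcal G$.

\emph{The Jacobian before and after perturbation.}
Adding the pairs within each block, with the truncated kernel, gives
\begin{equation}\label{eq:before}
 \log\mathcal R(B)\le n^2\bigl(\Sigma_j(L_n)+2j/m\bigr).
\end{equation}
Let $\bar\nu_i$ be the expected eigenvalue distribution of block $i$ of $B+\eps G$, and let $\bar\nu=\sum_i(n_i/n)\bar\nu_i$. These measures have finite energy, by the one-block bound. Lemma~\ref{lem:block}, applied to $D=B-z$, and the definition of $\mathcal G$ give $U_{\bar\nu}\ge U_\beta-2\delta$. By \eqref{eq:mono}, $\Sigma(\bar\nu)\ge\Sigma(\beta)-4\delta$.

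Moreover, $\Sigma(\bar\nu_i)\le m_2(\bar\nu_i)$ and $\sum_in_im_2(\bar\nu_i)\le(C_0+1)n$. Independence of the blocks now gives
\begin{equation}\label{eq:after}
 \E\log\mathcal R(B+\eps G)=n^2\Sigma(\bar\nu)-\sum_in_i^2\Sigma(\bar\nu_i)\ge n^2\bigl(\Sigma(\beta)-4\delta-C/m\bigr).
\end{equation}

\emph{Comparison on a fiber.}
The Hessian of $H$ in $x$ is bounded by some $K$, so
\[
 \E H(B+\eps G)\le H(B)+K\eps^2n^2=\Phi(x)+K\eps^2n^2.
\]
The differential entropy of $\eps G$ is $\mathsf h=\sum_in_i^2\log(\pi e\eps^2/n_i)$. By Jensen's inequality, the full fiber integral $\mathcal Z=\int\mathcal R(B')e^{-H(B')}\dd B'$ satisfies
\[
 \log\mathcal Z\ge\mathsf h+\E\log\mathcal R(B+\eps G)-\E H(B+\eps G).
\]
With \eqref{eq:before} and \eqref{eq:after}, this yields
\begin{equation}\label{eq:fiber}
 \mathcal R(B)\,e^{-n^2\Sigma_j(L_n)-\Phi(x)}\le\mathcal Z\exp\Bigl\{-\mathsf h-n^2\Bigl(\Sigma(\beta)-4\delta-K\eps^2-\frac{C+2j}m\Bigr)\Bigr\}.
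\end{equation}

The allowed $B$ lie in a ball of radius $\sqrt{C_0n}$ in complex dimension $d=\sum_in_i^2\in[n^2/m,2n^2/m]$. This ball has volume at most
\[
 (\pi eC_0n/d)^d\le e^{\mathsf h}(2C_0/\eps^2)^d.
\]
Integrate \eqref{eq:fiber} over these $B$, and then over $N$ and $Q$. The result is the asserted inequality, with $6\delta$ replaced by
\[
 4\delta+K\eps^2+\frac{C+2j+2\log(2C_0/\eps^2)}m.
\]
Choose $\eps$ small and then $m$ large.
\end{proof}

\end{document}
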